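\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\med}{med}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\renewcommand{\labelenumi}{(\alph{enumi})}
\title{Uniform gains under symmetric constraints:\\
three axioms for any number of agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A fixed total is divided among agents with continuous, strictly single-peaked
preferences. The feasible set is compact, convex, and invariant under
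permutations of the agents. We prove that if this set is a polytope or is
strictly convex, then for any number of agents the uniform-gains rule is the
only efficient and individually strategy-proof rule that treats equals equally.
Rules may use the whole reported preference, and neither continuity nor any
form of peak-onlyness is assumed. Without such conditions, uniqueness under
joint constraints was known for at most six agents. The proof is an induction
on the number of agents who are rationed by uniform gains. It bounds their
shares on both sides of equal division, and uses these bounds to close the gaps
in the menus of everyone else.
\end{abstract}

\section{Introduction}

Do efficiency, equal treatment, and truthful reporting still determine a
division rule when shares are subject to joint constraints? If the only
constraints are a fixed total and nonnegativity, they do: the rule must be the
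uniform rule \citep{sprumont91,ching94}. Many division problems also cap the
holdings of groups or limit the dispersion of shares. One would like to know
whether the classical theorem depends on the absence of such limits.

\citet{moulin17} found the natural candidate, the uniform-gains rule. For
symmetric constraints he characterized it using two further requirements,
continuity and immunity to coalitional manipulation, and he asked whether
individual incentives would do. \citet{chen26} showed that they do if each
agent's share depends on her own report only through its peak, as it must under
a continuous strategy-proof rule. He removed that condition for up to six agents
and left larger populations open.

The difficulty comes from agents with intermediate peaks. Uniform gains gives
them their peaks. Under joint constraints efficiency does not require this,
because moving such an agent away from her peak can help the agents who want
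little at the expense of those who want much, or the reverse. The menu of shares
that she can obtain might therefore have a gap around her peak. Each gap may
depend on the entire preferences of all other agents, so closing one gap might
open another.

We show that the three classical axioms characterize uniform gains for every
population when the feasible set is strictly convex
(Theorem~\ref{thm:convex}) or a polytope (Theorem~\ref{thm:poly}). These are the
two classes covered by the continuous characterization in
\citet[Corollary~1]{chen26}. They include variance bounds and all bounded
feasible sets given by finitely many symmetric linear constraints.

Call an agent rationed if uniform gains does not give her her peak. We argue by
induction on the number of rationed agents. A rationed agent can stop being
rationed by reporting a peak close to her uniform-gains share. By induction she
can then secure that share, so she does at least as well as under uniform
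gains. To show that she does no better, we let her report a peak at which she is
barely rationed. A small change of report by an intermediate agent now ends her
rationing, and this reveals a point in the intermediate agent's menu. For
strictly convex sets these observations give a short proof.

On a polytope, an intermediate agent may be able to trade freely with the
rationed agents on one side, and her report then has no effect on the other
side. We treat such agents by a second induction, in which a rationed agent
whose share is already known limits what they can receive.

The theorems leave out compact convex sets that are neither polytopes nor
strictly convex. For those sets the question remains open with seven or more
agents.

\subsection{Related literature}

\citet{sprumont91} proved the characterization on the simplex with anonymity,
and \citet{ching94} weakened anonymity to equal treatment of equals. Our
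results use the weaker axiom. Lemma~\ref{lem:onesided} follows Ching's method of
replacing reports one at a time by a common extreme report.

The closest results are \citet[Proposition~2]{moulin17} and
\citet[Theorems~1 and~2]{chen26}. We borrow several tools from Chen's
Appendix~B: the description of uniform gains by water levels, the weighted
support inequality, the ordering of surpluses and shortages, and the selection
of one side of a gap. We prove the versions that we need for all $n$. Chen also
uses reports at or near a water level, and works with a restricted family of
preferences before extending to all preferences agent by agent. His main
induction starts from extreme reports and needs new starting cases as the
population grows. The induction on the rationed agents of both sides, and the
treatment of flat faces in Section~\ref{sec:poly}, are what allow us to reach
every population.

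Menus with gaps are familiar from public-good problems \citep{bj94}. In
division problems, \citet{bim13} obtain a characterization by three analogous
axioms when the constraints come from a bipartite network. There too an
efficient allocation can leave some agents above their peaks and others below.

\section{The allocation problem}

The agents are $N=\{1,\dots,n\}$, with $n\ge2$. We measure shares from equal
division, so the total is zero. The feasible set $X$ is a nonempty compact
convex subset of $Z=\{x\in\R^n:\sum_ix_i=0\}$ that is invariant under
permutations of coordinates. We assume $X\ne\{0\}$, since otherwise there is
only one rule. Interior and boundary are taken relative to $Z$. The permutations
of a nonzero feasible vector span $Z$ and average to $0$, so $0$ is interior.
The set is \emph{strictly convex} if its boundary $\partial X$ contains no
segment.

Let $I$ be the projection of $X$ on any coordinate. Agent $i$ reports a
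continuous complete preorder $R_i$ on $I$ that is strictly increasing up to a
peak $p_i$ and strictly decreasing after it. A \emph{rule} $F$ assigns a point of
$X$ to every profile $R$ of such reports. We consider three axioms.
\begin{itemize}
\item \emph{Efficiency}: no point of $X$ Pareto dominates $F(R)$.
\item \emph{Equal treatment of equals}: $R_i=R_j$ implies $F_i(R)=F_j(R)$.
\item \emph{Strategy-proofness}: $F_i(R)\,R_i\,F_i(R_i',R_{-i})$ for all $i$,
$R$, and $R_i'$.
\end{itemize}

Among the feasible $x$ with each $x_i$ between $0$ and $p_i$, the
\emph{uniform-gains rule} selects the allocation $U(p)$ that maximizes
$(|x_i|)_{i\in N}$ in the leximin order. It is well defined, efficient,
anonymous, and strongly group strategy-proof \citep[Theorem~1]{moulin17}. In
particular it satisfies the three axioms.

For an example, let three agents face the constraint that no two shares differ
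by more than $2$. At peaks $(-4/3,0,4/3)$, uniform gains selects $(-1,0,1)$.
Yet $(-1-y/2,\,y,\,1-y/2)$ is efficient whenever $|y|<2/3$, since any change that
hurts neither of the outer agents would widen the distance between them. So
efficiency alone does not give the second agent her peak.

\section{Characterization}

\begin{theorem}\label{thm:convex}
Let $X$ be strictly convex. For every $n\ge2$, a rule satisfies efficiency,
equal treatment of equals, and strategy-proofness if and only if it is $U$.
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $X$ be a polytope. For every $n\ge2$, a rule satisfies efficiency, equal
treatment of equals, and strategy-proofness if and only if it is $U$.
\end{theorem}

The theorems of Sprumont and Ching are the case of Theorem~\ref{thm:poly} in
which $X$ is the division simplex. The properties of $U$ stated above and in
Lemma~\ref{lem:water} give the following consequence.

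\begin{corollary}
If $X$ is a polytope or is strictly convex, every rule satisfying the three
axioms depends only on peaks, is continuous in them, and is anonymous and
strongly group strategy-proof.
\end{corollary}

For these sets, then, Moulin's characterization remains true when continuity is
dropped and both its incentive and its fairness requirements are weakened.

From now on $F$ satisfies the three axioms. A peak vector is \emph{good} if
$F=U$ at all profiles with those peaks. Reflecting $X$, $F$, and all preferences
through $0$ preserves our assumptions. Each statement below therefore has a
\emph{mirror image}, with low and high shares interchanged.

\section{How the rationed agents constrain the others}\label{sec:convex}

\subsection{Water levels and weights}

At an allocation $x$, agent $i$ has a \emph{surplus} if $x_i>p_i$ and a
\emph{shortage} if $x_i<p_i$. She is \emph{low} at $p$ if she has a surplus at
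$U(p)$, \emph{high} if she has a shortage there, and \emph{rationed} in either
case. The vector $p$ is \emph{two-sided} if it has both low and high agents. The
\emph{water levels} are
\[
a(p)=\min_iU_i(p),\qquad t(p)=\max_iU_i(p).
\]
Let $L(p)$ and $H(p)$ be the sets of agents to whom $U$ gives $a(p)$ and $t(p)$.
The remaining agents are \emph{middle} agents and form the set $M(p)$. We drop
the argument $p$ when it is clear.

A transfer from a larger share to a smaller one that does not reverse their
order is \emph{equalizing}. It preserves feasibility, because it produces a
convex combination of the allocation and a transposition of it. The next two
lemmas are proved in Appendix~\ref{app:geometry}.

\begin{lemma}\label{lem:weights}
Let $u\in\partial X$, and let $L$ and $H$ index its smallest and largest
coordinates. Let $\rho$ be a nonconstant vector with $\rho\cdot x\le\rho\cdot u$
on $X$, and let $\bar\rho_L,\bar\rho_H$ be its means on $L,H$. Then $u_i<u_j$
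implies $\rho_i\le\rho_j$, and $\bar\rho_L<\bar\rho_H$. Define \emph{weights} by
$w_i=1$ on $L$, $w_i=0$ on $H$, and
$w_i=(\bar\rho_H-\rho_i)/(\bar\rho_H-\bar\rho_L)\in[0,1]$ elsewhere. For all
$x\in X$,
\begin{equation}\label{eq:support}
\sum_iw_i(x_i-u_i)\ge0
\qquad\text{and}\qquad
\sum_i(1-w_i)(x_i-u_i)\le0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:water}
$U(p)$ is the only $x\in X$ that satisfies $x_i=\med\{\min x,p_i,\max x\}$ for
all $i$ and at least one of the conditions $x\le p$, $x\ge p$, $x\in\partial X$.
Moreover:
\begin{enumerate}
\item $U$ is continuous.
\item $U$ is unchanged if a low agent, or a member of $L$ at a two-sided vector,
moves her peak to any value at most $a$.
\item At a two-sided vector, a member of $L$ who moves her peak slightly above
$a$ receives her new peak under $U$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:eff}
Let $x$ be efficient at a profile with peaks $p$.
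\begin{enumerate}
\item If $i$ has a surplus and $j$ a shortage, then $x_i\le x_j$, and so
$p_i<p_j$.
\item If $p$ is two-sided, then $\min\{p_i,a\}\le x_i\le\max\{p_i,t\}$ for all
$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, a small equalizing transfer benefits both agents. For (b), put
$u=U(p)$ and suppose $x_j<\min\{p_j,a\}$. By (a), every agent with a surplus
receives less than $a$. Hence $x_i\le u_i$ for every agent who is not high, and
the inequality is strict for low agents. This contradicts \eqref{eq:support}.
The upper bound is the mirror image.
\end{proof}

\subsection{Attainable shares}

Given $R_{-i}$, an \emph{offer} to $i$ is a share $F_i(R_i',R_{-i})$ for some
$R_i'$. By strategy-proofness she receives a best offer. The set of offers is
closed: if her peak is a limit of offers, continuity of her preference forces
her to receive it. If her peak is not an offer, a suitable piecewise linear
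preference with the same peak selects the nearest offer on either side that has
one.

\begin{lemma}\label{lem:probe}
Let $p$ be two-sided and $j\in L$. If $a$ is an offer to $j$, she receives at
most $a$. If she receives $a$ under some report with peak below $a$, she
receives $a$ under every report with peak at most $a$.
\end{lemma}

\begin{proof}
The first statement holds because $p_j\le a$. For the second, let $q<a$ be the
peak of the given report. It yields a two-sided vector with the same $U$. There
is no offer in $[q,a)$. An offer below $q$ would give her a shortage under some
preference with peak $q$, contrary to Lemma~\ref{lem:eff}(b). So $a$ is her
smallest offer.
\end{proof}

\begin{lemma}\label{lem:select}
Fix the peaks of a set $J$ of agents and the reports of the others. Suppose that
at each such profile every member of $J$ has an offer at or above her peak. Then
either all members of $J$ receive their peaks at all these profiles, or at one
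of them some member has a surplus and no member has a shortage.
\end{lemma}

\begin{proof}
Among the members who miss their peak at some profile, take one with the largest
peak. At that profile, change her preference so that she has a surplus. Members
with larger peaks receive them. The other members have no shortage, by
Lemma~\ref{lem:eff}(a).
\end{proof}

\begin{lemma}\label{lem:onesided}
Every vector that is not two-sided is good.
\end{lemma}

\begin{proof}
By reflection, suppose there is no low agent, so $u=U(p)$ has
$u_i=\min\{p_i,t\}$. Let $R^\uparrow$ be the increasing preference. We use
induction on the number of agents who do not report it.

Let $i$ be such an agent, and let $p'$ be the peaks after she switches to
$R^\uparrow$. Choose $t_i\le t$ with $\sum_k\min\{p_k',t_i\}=0$. These shares
arise from $u$ by equalizing transfers to $i$, so they form $U(p')$, and $p'$ has
no low agent. By induction, $t_i$ is the largest offer to $i$. If $p_i\ge t_i$,
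she receives $t_i=u_i$. Otherwise $u_i=p_i$ and she has an offer above her peak.

Apply Lemma~\ref{lem:select} to the agents of the second kind. In its second
alternative, the agents reporting $R^\uparrow$ receive a common share smaller
than under $u$, and $u$ Pareto dominates the outcome. So the first alternative
holds. Equal treatment and the fixed total give the remaining shares. This also
covers the case in which everyone reports $R^\uparrow$.
\end{proof}

\subsection{Strictly convex feasible sets}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
At a two-sided vector, every middle agent has $0<w_i<1$. Otherwise, exchanging
her share with that of a member of $L$ or $H$ would preserve equality in
\eqref{eq:support}, and $\partial X$ would contain a segment.

We use induction on $|L|+|H|$. Fix a two-sided $p$ and put $u=U(p)$. If $U(p')$
is close to $u$, then $L(p')\subseteq L$ and $H(p')\subseteq H$. Such a $p'$ is
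good unless it is two-sided with $L(p')=L$ and $H(p')=H$. In that case we say
that it has the \emph{same pattern}. Then \eqref{eq:support} at $U(p')$, with its
weights $w'$ and with $x=u$, gives
\begin{equation}\label{eq:drop}
|L|\,\bigl(a-a(p')\bigr)\ge\sum_{i\in M}w_i'(p_i'-p_i).
\end{equation}

Let $j\in L$ move her peak slightly above $a$. By Lemma~\ref{lem:water}(c) and
\eqref{eq:drop} the pattern changes, so her new peak is an offer. Hence $a$ is an
offer. By Lemma~\ref{lem:probe} and reflection,
\begin{equation}\label{eq:bounds}
F_j\le a\quad(j\in L),\qquad F_j\ge t\quad(j\in H).
\end{equation}
These bounds hold at every two-sided vector at which $U$ equals $u$.

Now fix $j\in L$ and a small $\gamma>0$. For $q<a$ and $i\in M$, let $p^{q,i}$
give $j$ the peak $q$ and $i$ the peak $p_i+\gamma$. By uniform continuity and
Lemma~\ref{lem:water}(b), $U(p^{q,i})$ is close to $u$ for all $q$. All the $q$
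for which $p^{q,i}$ has the same pattern give the same water level $a'$, by
Lemma~\ref{lem:water}(b). They satisfy $q\le a'$, and $a'<a$ by
\eqref{eq:drop}. So for $q$ close enough to $a$, every $p^{q,i}$ is good.

Let $j$ report such a peak $q$. Every middle agent then has the offer
$p_i+\gamma$, whatever the preferences. The second alternative of
Lemma~\ref{lem:select} for $J=M$ contradicts \eqref{eq:bounds} and the second
inequality in \eqref{eq:support}. So the middle agents receive their peaks. The
first inequality and \eqref{eq:bounds} now show that $j$ receives $a$. By
Lemma~\ref{lem:probe}, she also receives $a$ at $p$.

By reflection, the members of $H$ receive $t$. The allocation $u$ agrees with
$F$ on $L\cup H$ and gives everyone else her peak. Efficiency implies $F=u$.
\end{proof}

\section{Characterization on polytopes}\label{sec:poly}

In this section $X$ is a polytope, and middle agents can have weight $0$ or $1$.
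We first reduce the problem to a neighborhood of one allocation. We then give an
induction step that replaces the argument of Theorem~\ref{thm:convex}. The
geometric Lemmas~\ref{lem:generic} and~\ref{lem:local} are proved in
Appendix~\ref{app:geometry}.

\subsection{Generic peaks}

Let $K$ be the countable field generated by the coefficients of a list of facet
inequalities of $X$. Fix a set $E\subseteq N$ and the reports of its members.
Call the other agents \emph{active}. A peak vector is \emph{generic} if the
distinct peaks of active agents are algebraically independent over $K(p_E)$, and
active agents who share a peak are rationed. Whenever we move a peak, other than
by copying another agent's, we choose a value transcendental over the field
generated by $K$ and the peaks already present. Such values are dense. Small
moves of this kind preserve genericity, since $U$ is continuous.

We prove by induction on $|E|$ that every generic vector is good, where
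goodness now refers to all preferences of the active agents. The case $E=N$ is
Theorem~\ref{thm:poly}.

The induction hypothesis implies that \emph{members of $E$ receive their
$U$-shares at every generic profile}. To see this, take a two-sided one and move
the peak of $i\in E$ slightly. The result is generic for $E\setminus\{i\}$, hence
good. If $i$ was rationed, apply Lemma~\ref{lem:probe} or its mirror image.
Otherwise her peak is a limit of offers, so she receives it.

\begin{lemma}\label{lem:generic}
Let $p$ be generic and two-sided.
\begin{enumerate}
\item All facets through $U(p)$ give an active middle agent the same weight.
Active members of $L\cup H$ are rationed. If some active middle agent has
positive weight, all members of $L$ are rationed.
\item Small changes $\Delta_i$ in the peaks of active middle agents leave $L$,
$H$, and the facets through $U$ unchanged. They change $a$ and $t$ by
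\begin{equation}\label{eq:affine}
-\frac1{|L|}\sum_iw_i\Delta_i
\qquad\text{and}\qquad
-\frac1{|H|}\sum_i(1-w_i)\Delta_i .
\end{equation}
\item Let $p'$ arise when an active middle agent $k$ with weight $1$ moves her
peak below $a$. Then $U(p')$ lies on the same facets as $U(p)$, and
$a<a(p')<p_k$. Agent $k$ falls to $a(p')$, smaller shares rise to $a(p')$, and no
other share changes.
\end{enumerate}
\end{lemma}

\subsection{A minimal counterexample}

Suppose that some generic vector is not good. For a generic two-sided $p^0$, let
$\cR(p^0,\varepsilon)$ be the set of generic $p$ with
$\|U(p)-U(p^0)\|_\infty<\varepsilon$. Call $p^0$ \emph{critical} if each of these
sets contains a vector that is not good. A generic vector that is not good is
critical. Choose a critical $p^0$ with the fewest facets through $u^0=U(p^0)$.
Subject to that, choose it with the fewest active middle agents of weight $0$ or
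$1$. Write $a^0,t^0,L^0,M^0,H^0$ for its data.

Fix a small $\varepsilon$ and put $\cR=\cR(p^0,\varepsilon)$. We will show that
all of $\cR$ is good, which is a contradiction. We use the subsets
\[
\cR^-=\{p\in\cR:p_j>a^0-\varepsilon\text{ on }L^0\},\qquad
\cR^+=\{p\in\cR:p_j<t^0+\varepsilon\text{ on }H^0\}.
\]

A vector $p\in\cR$ is \emph{regular} if it is two-sided and $U(p)$ lies on every
facet through $u^0$. Its weights are computed from one fixed such facet. Its
\emph{low block} consists of $L(p)$ and the active middle agents of weight $1$.
The \emph{low side is flat} if the normal of every facet through $u^0$ is
constant on $L^0$. The high block and flatness of the high side are defined by
reflection. Put
\[
s^-(p)=\sum_{j\in L(p)}\bigl(a(p)-p_j\bigr),\qquad
s^+(p)=\sum_{j\in H(p)}\bigl(p_j-t(p)\bigr).
\]
An allocation is \emph{moderate} if all shares lie in
$[a^0-\varepsilon,t^0+\varepsilon]$. By Lemma~\ref{lem:eff}(b), the outcome at a
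regular vector is moderate if each rationed agent receives her $U$-share or has
her peak in this interval.

\begin{lemma}\label{lem:local}
For small $\varepsilon$, every vector in $\cR$ that is not regular is good. At a
regular $p$, with any preferences and outcome $x$, the following statements and
their mirror images hold.
\begin{enumerate}
\item Active members of $M^0$ have the same weights as at $p^0$. If
$L(p)\ne L^0$, or an active middle agent has weight $1$, the low side is flat. If
it is flat, all members of $L^0$ have weight $1$.
\item An active member of $M^0$ with weight $1$ has an offer below her peak.
\item If the low side is flat and $p\in\cR^-$, each active agent with $w_i>0$ has
the offer $p_i+s^-(p)/w_i$.
\item If the low side is flat and $x$ is moderate, the low block does not contain
both a surplus and a shortage.
\item Suppose that $x$ is moderate, the high side is flat, and either the low
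side is flat or $x$ is constant on $L(p)$. Then $\sum_iw_i(x_i-U_i(p))=0$.
\end{enumerate}
\end{lemma}

\subsection{Test preferences and probes}\label{sec:probes}

Put $\kappa=4n^2$. The \emph{test preference} with peak $q$ has loss
$\kappa(q-x)$ for $x\le q$ and $x-q$ for $x\ge q$. An agent who reports it and has
an offer $q+d$, with $d\ge0$, receives at least $q-d/\kappa$. The value of
$\kappa$ matters only in Appendix~\ref{app:start}, so the arguments of this
section have mirror images.

Let $\cF$ be $\cR^+$ or $\cR$. To prove that $\cF$ is good, we use induction on
the number of active agents whose reports are not test preferences. Hold their
reports fixed. Call them and the members of $E$ \emph{fixed} agents, and call the
rest \emph{testers}. Fixed agents receive their $U$-shares throughout $\cF$.
Indeed, by induction an active fixed agent obtains that share from the test
preference with her own peak. Either the share is her peak, or
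Lemma~\ref{lem:probe} or its mirror image applies.

A peak vector now determines the profile. Call it \emph{settled} if $F=U$ there.
Let $l$ and $h$ count the low and the high testers. We use a further induction on
$(l,h)$, ordered lexicographically. Fix a regular $p\in\cF$, and assume that all
vectors in $\cF$ with smaller $(l,h)$ are settled. The symbols $a,t,L,H,w$ refer
to $p$, and $C$ denotes constants that depend only on $p$.

Choose a set $S^-$ of low testers and a set $S^+$ of high testers, and call their
members \emph{probes}. Let $\cN_\delta(S^-,S^+)$ consist of the $q\in\cF$ such
that
\begin{itemize}
\item $|q_i-a|<\delta$ on $S^-$, $|q_i-t|<\delta$ on $S^+$, and no probe shares her
peak with another agent;
\item $|q_i-p_i|<\delta$ for middle testers, and $q_i=p_i$ for all remaining
agents.
\end{itemize}
For small $\delta$, $U(q)$ is close to $U(p)$. If some probe is not rationed at
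$q$, then $q$ is settled by induction. If all probes are rationed, then $q$ is
regular, has the same $L$, $H$, and weights as $p$, and obeys
\eqref{eq:affine}. This follows from Lemmas~\ref{lem:water}(b)
and~\ref{lem:generic}(b).

A property holds \emph{near} $(S^-,S^+)$ if, for some $\delta>0$, it holds at
every $q\in\cN_\delta(S^-,S^+)$ at which all probes are rationed. A middle tester
$k$ has \emph{close lower offers} if, for every $\gamma>0$, she has an offer in
$[q_k-\gamma,q_k]$ near $(S^-,S^+)$. Close upper offers are defined by
reflection.

\begin{claim}\label{cl:free}
Near $(S^-,S^+)$, members of $L$ receive at most $a(q)$. If moreover
$a(q)-q_j\le D$ for some $j\in S^-$, with $D$ small, then every middle tester with
$w_i>0$ has an offer in $[q_i,\,q_i+2|L|D/w_i]$.
\end{claim}

\begin{proof}
A low tester who moves her peak slightly above $a(q)$ reduces $l$ and receives
her new peak. So $a(q)$ is an offer, and Lemma~\ref{lem:probe} applies. Next raise
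$q_i$ by an amount strictly between $|L|D/w_i$ and $2|L|D/w_i$. If all probes
stayed rationed, \eqref{eq:affine} would put the water level below $q_j$, which is
impossible. So the new vector is settled and $i$ receives her new peak.
\end{proof}

\begin{claim}\label{cl:close}
If all middle testers of positive weight have close lower offers, then near
$(S^-,S^+)$ all agents of positive weight receive their $U$-shares.
\end{claim}

\begin{proof}
Take these testers in increasing order of peaks. Suppose that those before $k$
receive their peaks near $(S^-,S^+)$, but that $k$ misses hers at some
$q\in\cN_\delta$ for arbitrarily small $\delta$. Her largest offer $y$ below $q_k$
satisfies $q_k-y\to0$ as $\delta\to0$. Move her peak so close to $y$, from above,
that she receives $y$. The new vector is not settled, so all probes are rationed
there, and it lies in $\cN_{\delta'}$ with $\delta'\to0$.

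At that vector $k$ has a shortage. Middle agents with smaller peaks receive them.
Those with larger peaks have no surplus, by Lemma~\ref{lem:eff}(a). Members of
$L$ receive at most the water level. This contradicts \eqref{eq:support}. Hence
all middle agents of positive weight receive their peaks, and
\eqref{eq:support} and Claim~\ref{cl:free} then determine the shares in $L$.
\end{proof}

When $S^+=\varnothing$, both claims use the induction hypothesis only for
smaller $l$.

\subsection{The induction step}

\begin{lemma}\label{lem:step}
The vector $p$ is settled if the following condition and its mirror image hold.
\begin{quote}
{\rm(B)} Whenever $S^-=L$, every middle tester of weight $1$ has close lower
offers.
\end{quote}
\end{lemma}

\begin{proof}
We show, by downward induction on $|S^-|+|S^+|$, that all vectors near
$(S^-,S^+)$ are settled. First,
\begin{equation}\label{eq:pinned}
\text{near $(S^-,S^+)$, rationed agents other than probes receive their
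$U$-shares.}
\end{equation}
Indeed, a low tester $i\notin S^-$ can move her peak just below $a(q)$. The
statement for $(S^-\cup\{i\},S^+)$ then gives her $a(q)$, and
Lemma~\ref{lem:probe} applies. High testers are treated by reflection. If there
are no probes, \eqref{eq:pinned} and efficiency finish the proof. Otherwise we
may assume, by reflection, that $S^+\ne\varnothing$.

Let $k$ be a middle tester of weight $1$. We show that she has close lower
offers. By (B), we may assume $S^-\ne L$. Fix a small $\gamma$, take
$q\in\cN_\delta$ with all probes rationed and $\delta$ much smaller than $\gamma$,
and lower $q_k$ by $\gamma$. Call the result $q'$ and its outcome $x$. By
\eqref{eq:affine},
\[
a(q')=a(q)+\gamma/|L|,\qquad t(q')=t(q).
\]
The probes in $S^+$ are therefore still within $C\delta$ of their water level. By
the mirror image of Claim~\ref{cl:free}, each agent outside the low block receives
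at least her $U$-share minus $C\delta$. Thus
\begin{equation}\label{eq:block}
\sum_{i\text{ in the low block}}\bigl(x_i-U_i(q')\bigr)\le C\delta .
\end{equation}

The members of $L\setminus S^-$ are rationed, by Lemma~\ref{lem:generic}(a). By
\eqref{eq:pinned}, they receive $a(q')$ and have a surplus, and $x$ is moderate.
Lemma~\ref{lem:local}(d) shows that nobody in the low block has a shortage. So
each probe in $S^-$ receives at least $a(q')-\gamma/|L|-C\delta$, and every other
member of the block receives at least her $U$-share. Now \eqref{eq:block} gives
\[
q_k-\gamma\le x_k\le q_k-\gamma+\frac{|S^-|}{|L|}\,\gamma+C\delta<q_k .
\]
Since $x_k$ is an offer to $k$ at $q$, she has close lower offers.

Middle testers of weight below $1$ have close lower offers by the mirror image of
Claim~\ref{cl:free}. By Claim~\ref{cl:close}, all agents of positive weight
receive their $U$-shares near $(S^-,S^+)$.

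It follows that the high block receives exactly its $U$-total near $(S^-,S^+)$.
This is the mirror image of \eqref{eq:block}, which was the only step above that
needed a probe on the opposite side. The mirror image of the argument for $k$
therefore gives close upper offers to the middle testers of weight $0$. The other
middle testers receive their peaks and have such offers trivially. The mirror
image of Claim~\ref{cl:close} determines all remaining shares.
\end{proof}

\subsection{Completing the proof}

Condition (B) concerns vectors at which all low peaks are close to their water
level. The following lemma, proved in Appendix~\ref{app:start}, supplies it and
its mirror image.

\begin{lemma}\label{lem:start}
If the high side is flat, every vector in $\cR^+$ is good. If the low side is
flat, every vector in $\cR^-$ is good.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\cF=\cR$. If a regular $p$ has a middle tester of weight $1$, the low side
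is flat. When $S^-=L$, the vectors near $(S^-,S^+)$ belong to $\cR^-$. They are
good by Lemma~\ref{lem:start}, so that tester's peak is an offer. Thus (B) holds,
and so does its mirror image. Lemma~\ref{lem:step} and the inductions of
Section~\ref{sec:probes} show that all of $\cR$ is good. This contradicts the
choice of $p^0$ and completes the induction on $|E|$.
\end{proof}

\section{Conclusion}

On symmetric polytopes and strictly convex sets, the axioms of Sprumont and
Ching select uniform gains for any number of agents. Continuity, peak-onlyness,
and coalitional incentive compatibility all follow from them.

Two features of the boundary were used. Strict convexity makes the report of each
middle agent move both water levels. On a polytope, a transfer that is feasible
at one point remains feasible nearby. A general convex set may have neither
property, and we do not know whether the characterization holds for all such sets
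when $n\ge7$.

\appendix

\section{Geometry of the feasible set}\label{app:geometry}

\subsection{Weights and water levels}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Exchanging coordinates $i$ and $j$ of $u$ gives
$(\rho_i-\rho_j)(u_j-u_i)\le0$. This proves the ordering. Since $u\ne0$, the sets
$L$ and $H$ are disjoint, and $\bar\rho_L=\bar\rho_H$ would make $\rho$ constant.
Permutations within $L$ and within $H$ fix $u$ and $X$, so we may replace $\rho$
by its means on these sets. Adding a constant to $\rho$ has no effect, because the
total is fixed. Rescaling gives \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:water}]
Let $u=U(p)$. If $p_i<u_i$, then $u_i\le0$. If also $u_j<u_i$, a small equalizing
transfer from $i$ to $j$ is a leximin improvement. So low agents receive
$\min u$, and likewise high agents receive $\max u$. If both kinds exist and $u$
is interior, a transfer from a low agent to a high agent raises both gains. Thus
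$u$ has the stated properties.

Suppose that $x\ne x'$ both have them. If $\min x'\le\min x$ and
$\max x'\le\max x$, then $x'\le x$, contrary to the fixed total. The same holds
with $x$ and $x'$ interchanged. So we may assume $\min x'<\min x$ and
$\max x'>\max x$. Then $x_i'<x_i$ when $p_i<\min x$, $x_i'>x_i$ when $p_i>\max x$,
and $x_i'=x_i$ otherwise. Both strict cases occur, as the totals agree. Hence
$x\in\partial X$, and $x'$ violates \eqref{eq:support} at $x$. This proves
uniqueness.

The stated conditions are closed in $(p,x)$, which gives (a). They are preserved
by the changes in (b). In (c), the agent's new share is close to $a<0$, so she is
not high. If she were low, her share would exceed $a$, and by (b) it would not
change when she returned to her old peak. So she receives her new peak.
\end{proof}

\subsection{Polytopes}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Put $u=U(p)$. Eliminating $t$ from the equation of a facet through $u$ gives
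\[
|L|\,a+\sum_{i\in M}w_ip_i=c,\qquad w_i,c\in K .
\]
Subtracting two such equations and using genericity shows that the weights of
active middle agents agree. If $p_j=a$, the equation contradicts genericity
unless $j\in E$ and all those weights vanish. With its mirror image, this proves
(a).

The allocation described in (b) satisfies the facet equations through $u$. It is
close to $u$, so it satisfies the other facet inequalities strictly. By (a), a
water level that equals someone's peak does not move. Lemma~\ref{lem:water}
therefore identifies this allocation as the new value of $U$.

For (c), let $B=\{i:u_i\le p_k\}$, and let $\rho$ be the normal of a facet through
$u$. Since $\rho_k=\bar\rho_L$ and no other agent has share $p_k$, the ordering in
Lemma~\ref{lem:weights} makes $\rho$ constant on $B$. Hence permuting $u$ within
$B$ does not change the set of facets through it. Make equalizing transfers from
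$k$ to the smallest shares until they meet hers, at a level $a'\in(a,p_k)$. The
result is a convex combination of those permutations, so it lies on exactly the
same facets. It equals $U(p')$ by Lemma~\ref{lem:water}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For small $\varepsilon$ and $p\in\cR$, every facet through $U(p)$ passes through
$u^0$, and $L(p)\subseteq L^0$, $H(p)\subseteq H^0$. A vector that is not regular
is thus either not two-sided or has fewer facets through $U(p)$. It is good by
Lemma~\ref{lem:onesided} or by the choice of $p^0$. Now let $p$ be regular and
$u=U(p)$.

(a) The set of facets through $u^0$ is invariant under permutations of $L^0$. If
$u_i<u_j$ for some $i,j\in L^0$, all their normals satisfy $\rho_i\le\rho_j$, and
invariance makes them constant on $L^0$. If $L(p)=L^0$ and an active middle agent
has weight $1$, they are constant on $L^0$ by the proof of
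Lemma~\ref{lem:generic}(c). In all cases the means $\bar\rho_L$ and $\bar\rho_H$
are the same at $p$ and $p^0$. The statements about weights follow.

(b) Move this agent's peak below the water level in $p^0$ and in $p$, obtaining
$p^1$ and $p'$. By Lemma~\ref{lem:generic}(c), $U(p^1)$ lies on the same facets as
$u^0$, and $p^1$ has fewer active middle agents of weight $0$ or $1$. So $p^1$ is
not critical. The description in that lemma shows that $U(p')\to U(p^1)$
uniformly as $\varepsilon\to0$. Hence $p'$ is good, and it gives her the offer
$a(p')$, which is below her peak at $p$.

We use one identity for (c) and (e). Let $z\in Z$ agree with $u$ on $E\cap M^0$.
Suppose that the low side is flat or $z$ is constant on $L^0$, and likewise for the
high side. Then every facet through $u^0$ satisfies
\begin{equation}\label{eq:slack}
\rho\cdot(u-z)=(\bar\rho_H-\bar\rho_L)\sum_iw_i(z_i-u_i).
\end{equation}

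(c) Let $p'$ arise by raising $p_i$ by $s^-(p)/w_i$, which is $O(\varepsilon)$.
Put $z_j=p_j'$ outside $H^0$ and $z_j=\min\{p_j,t'\}$ on $H^0$, with $t'\le t(p)$
chosen to make the total zero. The right side of \eqref{eq:slack} vanishes and $z$
is close to $u^0$, so $z\in X$. By Lemma~\ref{lem:water}, $z=U(p')$, and $p'$ has
no low agent. Apply Lemma~\ref{lem:onesided}.

For (d) and (e), we first show that moderate outcomes converge to $u^0$ as
$\varepsilon\to0$. Otherwise some sequence $x^m$ of them converges to
$x\ne u^0$, with all coordinates of $x$ in $[a^0,t^0]$. Put
$y^m=x^m+(u^0-x)/2$. A facet inequality with $\rho\cdot(u^0-x)\le0$ holds at $y^m$
because it holds at $x^m$. Any other holds strictly at $(x+u^0)/2$. So $y^m\in X$
for large $m$. If $x_i>u_i^0$, then $i\notin H^0$, so her peak is at most
$u_i^0+o(1)$ and she prefers $y_i^m$ to $x_i^m$. The case $x_i<u_i^0$ is the mirror
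image. This contradicts efficiency. For small $\varepsilon$, therefore, a moderate
outcome lies on no facet other than those through $u^0$.

(d) The normals of these facets are constant on the low block. So small transfers
within the block are feasible, and efficiency gives the claim.

(e) The sum is nonnegative. If it is positive, $x$ is interior by
\eqref{eq:slack}. Moreover some agent with $w_i>0$ has $x_i>u_i\ge p_i$, and some
agent with $w_j<1$ has $x_j<u_j\le p_j$. A small transfer from $i$ to $j$
contradicts efficiency.
\end{proof}

\section{High peaks close to their water level}\label{app:start}

We prove the first statement of Lemma~\ref{lem:start}. The second is its mirror
image, proved with reflected test preferences. Assume that the high side is flat,
and take $\cF=\cR^+$ in Section~\ref{sec:probes}. By Lemma~\ref{lem:step}, it is
enough to verify (B) and its mirror image. They follow from
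Claims~\ref{cl:lowbase} and~\ref{cl:highbase}, since a middle tester of weight $1$
makes the low side flat.

\subsection{Lower offers}

\begin{claim}\label{cl:exist}
Let the low side be flat and $S^-=L$. If a middle tester $k$ with $w_k>0$ has an
offer at or below her peak near $(S^-,S^+)$, she has close lower offers. The mirror
image also holds.
\end{claim}

\begin{proof}
The vectors $q\in\cN_\delta$ in question lie in $\cR^-$ and have
$s^-(q)\le C\delta$. Let $y$ be her largest offer at or below $q_k$, and let her
report a preference with peak $q_k$ that selects it. Lemma~\ref{lem:local}(c) holds
for all preferences. So at this profile each active agent with $w_i>0$ receives at
most $U_i(q)+s^-(q)/w_i$, and members of $E$ receive their $U$-shares. By
\eqref{eq:support}, $w_k(q_k-y)\le ns^-(q)$.
\end{proof}

\begin{claim}\label{cl:lowbase}
Let the low side be flat and $S^-=L$. Every middle tester $k$ with $w_k>0$ has
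close lower offers.
\end{claim}

\begin{proof}
By Claim~\ref{cl:exist}, one offer at or below $q_k$ suffices. If $w_k<1$, the
mirror image of Lemma~\ref{lem:local}(c) provides it. If $w_k=1$ and $k\in M^0$,
Lemma~\ref{lem:local}(b) does. It remains to consider $k\in L^0$.

Suppose that all her offers exceed $q_k$. Let her copy the report of a probe
$j\in S^-$. Call the resulting vector $q'$ and its outcome $x$, and put
$v=q_k-q_j$. By Lemma~\ref{lem:generic}(c), $q'$ is regular, lies in
$\cR^-\cap\cR^+$, and has $s:=s^-(q')=s^-(q)+v$. In particular $x$ is moderate.

By equal treatment, $j$ and $k$ each have a surplus greater than $v$. No member of
$L(q')$ has a shortage, and fixed middle agents receive their peaks. By
Lemma~\ref{lem:local}(c) and the form of test preferences, each middle tester
satisfies $w_i(x_i-q_i')\ge-s/\kappa$. Hence
\[
\sum_iw_i\bigl(x_i-U_i(q')\bigr)=\sum_iw_i(x_i-q_i')-s\ge2v-(1+n/\kappa)\,s .
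\]
As $\delta\to0$, both $v$ and $s$ tend to $p_k-a>0$. The right side is then
positive, contrary to Lemma~\ref{lem:local}(e).
\end{proof}

\subsection{The shares of the low agents}

The next claim holds for every value of $h$. This matters because the proof of
Claim~\ref{cl:highbase} increases $h$.

\begin{claim}\label{cl:lows}
Suppose that all vectors in $\cR^+$ with fewer than $l$ low testers are settled.
At every regular $p\in\cR^+$ with $l$ low testers, all members of $L$ receive $a$.
\end{claim}

\begin{proof}
First suppose that the low side is not flat. An active member of $L$ who moves her
peak slightly above $a$ produces a vector that is not regular, by
Lemma~\ref{lem:local}(a), and so is good. Thus members of $L$ receive at most $a$,
for all preferences. Every active middle agent has weight below $1$, and has an
offer below her peak by the mirror image of Lemma~\ref{lem:local}(c). Apply the
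mirror image of Lemma~\ref{lem:select} to those of positive weight. Its second
alternative contradicts \eqref{eq:support}. So they receive their peaks, and
\eqref{eq:support} gives the claim.

Now suppose that the low side is flat. We show, by downward induction on $|S^-|$,
that all members of $L$ receive $a(q)$ near $(S^-,\varnothing)$. As in
\eqref{eq:pinned}, the induction hypothesis gives this for the members of
$L\setminus S^-$. That proves the claim when $S^-=\varnothing$. Otherwise, by
Claim~\ref{cl:close}, it suffices to show that each middle tester $k$ with $w_k>0$
has close lower offers. Claim~\ref{cl:lowbase} covers $S^-=L$.

Let $\varnothing\ne S^-\ne L$. Fix a small $\gamma$, take $q\in\cN_\delta$ with all
probes rationed and $\delta$ much smaller than $\gamma$, and lower $q_k$ by
$\gamma$. Call the result $q'$ and its outcome $x$. The members of $L\setminus S^-$
receive $a(q')$, and $x$ is moderate. The peak of each probe, and hence her share,
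is at least $a(q')-D$, where
\[
D=w_k\gamma/|L|+C\delta .
\]
By Claim~\ref{cl:free} and the form of test preferences, every middle tester
satisfies
\begin{equation}\label{eq:short}
w_i(x_i-q_i')\ge-2|L|D/\kappa .
\end{equation}
Lemma~\ref{lem:local}(e) now gives
\[
w_k(x_k-q_k')\le(|L|-1)D+2n|L|D/\kappa\le\bigl(|L|-\tfrac12\bigr)D<w_k\gamma .
\]
So $x_k<q_k$, and $x_k\ge q_k-2\gamma$ by \eqref{eq:short}. Thus $k$ has close
lower offers.
\end{proof}

\subsection{Upper offers}

\begin{claim}\label{cl:highbase}
Let $S^+=H$. Every middle tester $k$ of weight $0$ has close upper offers.
\end{claim}

\begin{proof}
By the mirror image of Claim~\ref{cl:exist}, one offer at or above $q_k$ suffices.
For $k\in M^0$, use the mirror image of Lemma~\ref{lem:local}(b). Let $k\in H^0$,
and suppose that all her offers are below $q_k$. Let her copy the report of a probe
$j\in S^+$. Call the resulting vector $q'$ and its outcome $x$, and put
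$v=q_j-q_k$. By the mirror image of Lemma~\ref{lem:generic}(c), $q'$ is a regular
vector in $\cR^+$ with the same low agents, and $s^+(q')=s^+(q)+v$. By
Claim~\ref{cl:lows}, all members of $L$ receive $a(q')$. So $x$ is moderate.

By equal treatment, $j$ and $k$ each have a shortage greater than $v$. The mirror
image of Lemma~\ref{lem:local}(d) shows that nobody in the high block has a
surplus. For small $\delta$, therefore,
\[
\sum_{i\text{ in the high block}}\bigl(x_i-U_i(q')\bigr)
\le s^+(q')-2v=s^+(q)-v<0 .
\]
Put $d_i=x_i-q_i'$ for the middle testers of positive weight. The fixed total gives
$\sum_id_i>0$. Let $\theta>0$ be the smallest weight among those with $d_i>0$. By
Lemma~\ref{lem:eff}(a), those with $d_i<0$ have larger peaks, and so have weights at
most $\theta$. Hence $\sum_iw_id_i\ge\theta\sum_id_i>0$, contrary to
Lemma~\ref{lem:local}(e).
\end{proof}

This completes the proof of Lemma~\ref{lem:start}.

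\end{document}
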